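\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Hot spots and far spots]{Optimal counterexamples to Magnanini's conjecture and a sharp bound for the critical points of the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for simply-connected planar domains, the number $M$ of local maxima of the torsion function and the number $m$ of local maxima of the distance to the boundary can be prescribed exactly and independently in $\{1,2,\dots,\infty\}$. For finite $M$ the examples are smooth and star-shaped, have total absolute curvature arbitrarily close to $2\pi$, and have area only $(8/\pi+o(1))\rho^2\log M$, where $\rho$ is the radius in the interior disk condition. This size is optimal, including the constant. Indeed, we prove that in every smooth bounded simply-connected domain the number $N$ of critical points of the torsion function satisfies $\log N\le(\pi/8+\e)|\Omega|/\rho^2+C_\e\int_{\p\Omega}|\kappa|\,ds$.
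\end{abstract}

\maketitle

\section{Introduction}

The \emph{torsion function} of a bounded simply-connected domain $\Omega\subset\C$ is the solution $v$ of
\begin{equation}\label{eq:torsion}
\begin{cases}
\Delta v=-2 & \text{in }\Omega,\\
v=0 & \text{on }\p\Omega.
\end{cases}
\end{equation}
Let $d(z)$ be the distance from $z\in\Omega$ to $\p\Omega$. As in \cite{ELR}, the points of local maximum of $v$ are called \emph{hot spots}, and those of $d$ are called \emph{far spots}. We write $M$ and $m$ for their respective numbers, and $N$ for the number of critical points of $v$.

A convex domain has $N=1$, by a theorem of Makar-Limanov \cite{ML}. For general simply-connected domains, Magnanini \cite[Sec. 3.4]{Magnanini} conjectured that $N\le 2m-1$, or equivalently that $M\le m$. This was recently disproved in \cite{ELR}.

\begin{thm}[Edwards, Lundberg, Ramachandran]\label{thm:ELR}
For each integer $M>1$, some bounded simply-connected domain has at least $M$ hot spots and a single far spot.
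\end{thm}

The domains in question are thin winding tubes, with one U-turn for each hot spot. This leaves open which pairs $(M,m)$ actually occur, whether a counterexample can be nearly convex, and how large a domain must be in order to carry $M$ hot spots. We answer these three questions.

For a domain with $C^2$ boundary, let $\kappa$ be the curvature of $\p\Omega$, positive for a disk. Let $\rho$ be the largest radius such that every boundary point is touched by a disk of that radius contained in $\Omega$. We use the scale-invariant area, perimeter and total absolute curvature
\[
A=\frac{|\Omega|}{\rho^2},\qquad P=\frac{|\p\Omega|}{\rho},\qquad K=\int_{\p\Omega}|\kappa|\,ds .
\]
Recall that $K\ge2\pi$, with equality exactly for convex domains.

\begin{thm}\label{thm:main}
Let $M,m\in\{1,2,\dots,\infty\}$. There is a Jordan domain $\Omega$ with rectifiable boundary that has exactly $M$ hot spots and exactly $m$ far spots. If $M<\infty$, then for every $\e>0$ the boundary can be taken $C^\infty$, and real-analytic when $m<\infty$, in such a way that:
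\begin{enumerate}[\rm(i)]
\item $v$ has exactly $2M-1$ critical points, all nondegenerate;
\item $\Omega$ is star-shaped, $\kappa$ vanishes at exactly two points, and $K<2\pi+\e$;
\item $\max(A,P)\le\left(\frac8\pi+\e\right)\log M+C_\e$, where $C_\e$ depends only on $\e$.
\end{enumerate}
\end{thm}

For the tubes of \cite{ELR}, both $A$ and $P$ grow at least linearly in $M$. Star-shaped domains with many hot spots and only two zeros of curvature were found by Gladiali and Grossi \cite{GG}, and the exact count (i) was obtained for star-shaped domains by Enciso, Gladiali and Grossi \cite{EGG}. Those two papers do not address far spots, or the size of the domain as a function of $M$.

Here is the idea of the construction, which is carried out in Section \ref{sec:construction}. There are solutions of $\Delta v=-2$ whose gradient vanishes along a prescribed analytic curve; see Lundberg and Ramachandran \cite[Sec. 2]{LR}. We take an almost straight curve of length $2L$. Bending raises the torsion function, as observed in \cite{ELR}, so a channel whose ridge has constant height must be narrower where it bends more. This lets us dictate the far spots. We then close the ends of the channel by a harmonic perturbation, in the spirit of \cite{GG}. The perturbation has size $e^{-\pi L/2}$ at the center, so its derivative can be multiplied by a Blaschke product with almost $e^{\pi L/2}$ zeros at a negligible cost to the geometry. Every one of these zeros becomes a critical point.

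Our second result shows that one cannot do better. Alessandrini and Magnanini \cite[Cor. 3.4]{AlMa} proved that $N$ is finite for smooth simply-connected domains, and explicit bounds for some algebraic domains are given in \cite{LR}. The problem of bounding $N$ by geometric quantities is raised in \cite{Magnanini}, \cite{LR} and \cite{ELR}.

\begin{thm}\label{thm:upper}
Let $\Omega$ be a bounded simply-connected domain with $C^2$ boundary. Then
\begin{equation}\label{eq:upperA}
N\le P^{C}\exp\left(\frac\pi2\min(A,P)\right),
\end{equation}
where $C$ is an absolute constant. Moreover, for every $\e>0$ there is $C_\e$, depending only on $\e$, such that
\begin{equation}\label{eq:upperB}
\log N\le\left(\frac\pi8+\e\right)A+C_\e K .
\end{equation}
\end{thm}

The proof is in Section \ref{sec:upper}. Together, the two theorems show that prescribing the number of far spots does not even change the exponential rate at which hot spots can appear.

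\begin{cor}\label{cor:rate}
Fix $K_0>2\pi$ and $m\in\{1,2,\dots,\infty\}$. Among smooth bounded simply-connected domains with $A\le A_0$, $K\le K_0$ and exactly $m$ far spots, the largest number of hot spots is
\[
\exp\left(\left(\frac\pi8+o(1)\right)A_0\right)\qquad\text{as }A_0\to\infty .
\]
The same formula holds if the far spots are left unrestricted.
\end{cor}

At $K_0=2\pi$ the domains are convex, and there is only one hot spot.

\section{Domains with prescribed numbers of hot spots and far spots}\label{sec:construction}

We begin with a criterion for locating far spots. Call $z\in\Omega$ \emph{balanced} if it lies in the convex hull of its nearest boundary points. If $z$ is not balanced, then a line separates $z$ from those points, and $d$ increases as $z$ moves away from that line. Hence every far spot is balanced.

Suppose that, for an interval $I$,
\begin{equation}\label{eq:channel}
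\Omega\cap(I\times[-3,3])=\{x\in I,\ g_-(x)<y<g_+(x)\},\qquad \|g_\pm\mp1\|_{C^2(I)}\le\tfrac1{100},
\end{equation}
with $g_\pm$ smooth. For $s\in I$ at distance at least $2$ from the endpoints, the \emph{chord at $s$} is the segment that leaves the lower graph perpendicularly at $s+ig_-(s)$ and ends on the upper graph. Let $w(s)$ be its length.

\begin{lemma}\label{lem:channel}
A point of the chord at $s$ is balanced if and only if it is the midpoint and $w'(s)=0$. In that case it is a far spot if $w''(s)<0$, and it is not a far spot if $w''(s)>0$.
\end{lemma}

\begin{proof}[Proof of Lemma]
The squared distance from a point of the channel to $t+ig_\pm(t)$ has positive second derivative in $t$. Thus near the chord each graph has a unique nearest point, the distances $d_\pm$ to the graphs are smooth, and $d=\min(d_+,d_-)$. It follows that the balanced points are the midpoints of the chords that are perpendicular to both graphs. Now $w(s)$ is the value of $d_-$ at the upper end of the chord, and this end moves with nonzero speed. So the chord is perpendicular to the upper graph exactly when $w'(s)=0$.

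Consider such a chord, of length $2r$, and let $\kappa_\pm$ be the curvatures at its ends. In coordinates centered at the midpoint in which the chord is vertical,
\[
d_\pm=r\mp y-\frac{\kappa_\pm}{1-r\kappa_\pm}\,\frac{x^2}{2}+O(|x|^3+x^2|y|).
\]
We have $d\le(d_++d_-)/2$, with equality along a curve $y=O(x^2)$. Therefore the midpoint is a far spot if $\frac{\kappa_+}{1-r\kappa_+}+\frac{\kappa_-}{1-r\kappa_-}$ is positive, and it is not one if this number is negative. Similarly, along the upper graph,
\[
d_-=2r-\left(\kappa_++\frac{\kappa_-}{1-2r\kappa_-}\right)\frac{x^2}{2}+O(|x|^3).
\]
The number above and the one in parentheses both have the sign of $\kappa_++\kappa_--2r\kappa_+\kappa_-$, which is thus the sign of $-w''(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Steps 1--4 we assume $M<\infty$. The case $M=\infty$ is treated in Step 5.

\subsection*{Step 1 (A convex model)}

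Fix $\e_1>0$, small in terms of $\e$. For large $L$, let $D$ be a smooth convex domain, symmetric in both axes, that consists of $[-L,L]\times(-1,1)$ and two caps. We take the caps to be slightly smoothed half-disks whose shape does not depend on $L$, so that $D\subset\{|x|<L+2\}$ and $0\le\kappa\le1+\e_1$. By Blaschke's rolling theorem \cite{Bl}, a smooth convex domain has $\rho\ge1/\max\kappa$.

Let $u$ be the torsion function of $D$, and put $D_t=\{u>t\}$. Then $0<u\le1-y^2$, and comparison with interior disks gives $|\nabla u|\ge1/2$ on $\p D$. By the Schauder estimates, each derivative of $u$ is bounded on $\ol D$ uniformly in $L$. Thus $\p D_t\to\p D$ smoothly as $t\to0$, uniformly in $L$. A diffeomorphism that is $C^2$-close to the identity takes a disk to a convex set of nearly the same curvature. We can therefore fix $\tau\in(0,1/200)$, independent of $L$, such that $|\nabla u|\ge1/4$ on $\{u\le2\tau\}$ and
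\begin{equation}\label{eq:rho}
\rho\ge1-2\e_1\quad\text{for every domain whose boundary is sufficiently $C^2$-close to }\p D_\tau .
\end{equation}
The required closeness does not depend on $L$.

In Steps 1--4, positive constants $c,C$ and the constants implied by $O(\cdot)$ may depend on the caps and on $\tau$, but not on $L$, $M$ or $m$. Write
\[
u=1-y^2-\Re E(z),\qquad \omega(x)=\frac{\cosh(\pi x/2)}{\cosh(\pi L/2)}\asymp e^{\pi(|x|-L)/2},
\]
where $E$ is holomorphic in $D$, even, and real on the real axis.

\begin{lemma}\label{lem:model}
\begin{enumerate}[\rm(a)]
\item For some $a=a(L)\in[c,C]$ we have $\Re E=a\,\omega(x)\cos(\pi y/2)+O(\omega(x)^3)$ when $|x|\le L-1$. Also $|E'|+|E''|\le C\omega(x)$ in $D_{\tau/8}$.
\item The Hessian of $\sqrt u$ is negative definite in $D$. For each fixed $X>0$ and all large $L$, its eigenvalues are at most $-c_X<0$ in $D_{\tau/2}\cap\{|x|\ge L-X\}$, with $c_X$ independent of $L$.
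\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma]
Up to translation, $D\cap\{x>L-X-1\}$ does not depend on $L$. Hence a nonnegative superharmonic function on $D$ that is at least $c$ on a fixed arc of the right cap is bounded below, uniformly in $L$, on each fixed compact subset of this region. (Compare it with the harmonic measure of the arc in the region.) We use this twice.

(a) The harmonic function $\Re E$ takes values in $[0,1]$, is even in $x$ and $y$, and equals $1-y^2$ on $\p D$. Separation of variables gives, for $|x|<L$,
\[
\Re E=\sum_{k\text{ odd}}a_k\frac{\cosh(k\pi x/2)}{\cosh(k\pi L/2)}\cos\frac{k\pi y}2,\qquad a_k=\int_{-1}^1\Re E(L+iy)\cos\frac{k\pi y}2\,dy .
\]
Here $|a_k|\le2$, and $a_1\ge c$ by the observation above. This proves the expansion. It also shows that $|\Re E|\le C\omega$ throughout $D$, and the bounds on $E'$ and $E''$ follow from interior estimates.

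(b) Makar-Limanov \cite{ML} showed that
\[
Q=8u^2\det D^2\sqrt u=2u\det D^2u+2u_xu_yu_{xy}-u_x^2u_{yy}-u_y^2u_{xx}
\]
is superharmonic; in our notation, $\Delta Q=-8u|E'''|^2$. On $\p D$ we have $Q=\kappa|\nabla u|^3\ge0$, and $Q\ge c$ on a fixed arc of each cap. So $Q>0$ in $D$, and $Q\ge c_X$ on the set in the statement. Since $\Delta\sqrt u<0$ and $D^2\sqrt u$ is uniformly bounded in $D_{\tau/2}$, the assertion follows.
\end{proof}

In particular, the sets $D_t$ are convex. The function $E'(x)=-u_x(x,0)$ has the sign of $x$, and its zero at the origin is simple. We also have
\begin{equation}\label{eq:uy}
u_y/y\le-c\quad\text{in }D_{\tau/2},
\end{equation}
where the quotient means $u_{yy}$ when $y=0$. Indeed, for $X$ large this follows from (a) when $|x|\le L-X$, and from (b) otherwise. Finally, for each fixed $X$,
\begin{equation}\label{eq:ends}
\kappa\ge c_X\quad\text{and}\quad -u_x\operatorname{sgn}x\ge c_X\qquad\text{on }\p D_\tau\cap\{|x|\ge L-X\}.
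\end{equation}
The first inequality is immediate from (b). For the second, apply (b) with $X+1$ along a horizontal unit segment, and use that $xu_x\le0$ by concavity and symmetry.

\subsection*{Step 2 (Bending the ridge and inserting the hot spots)}

Let $L$ be the least number such that
\begin{equation}\label{eq:L}
L\ge L_0\qquad\text{and}\qquad M\le L^{-46}e^{\pi L/2},
\end{equation}
where $L_0$ is a sufficiently large constant, independent of $M$ and $m$. Define
\[
B(\zeta)=\prod_{j=1}^{M-1}\tanh\frac{\pi(\zeta-j/M)}4\,\tanh\frac{\pi(\zeta+j/M)}4,\qquad
H(\zeta)=E(0)+\int_0^\zeta E'(t)B(t)\,dt .
\]
Both functions are even and real on the real axis. In the strip $|\Im\zeta|<1$, each of the $M-1$ terms of the product has modulus at most $1$ and equals $1+O(e^{-\pi|\Re\zeta|/2})$. Hence $|B-1|\le CMe^{-\pi|\Re\zeta|/2}$, and Lemma \ref{lem:model}(a) gives
\begin{equation}\label{eq:HE}
|H-E|\le CLMe^{-\pi L/2}\le CL^{-45}\qquad\text{in }D_{\tau/8}.
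\end{equation}

Next, set
\[
b=\sqrt{1-\tau},\quad \sigma=L^{-20},\quad\theta=\sigma L^5=L^{-15},\quad
p(\zeta)=\frac{\zeta^2}2+\frac{\zeta^4}{12},\quad q(\zeta)=\frac{\zeta^3}6+\frac{\zeta^5}{60},
\]
so that $q'=p$. The map $\gamma(\zeta)=\zeta+i\sigma p(\zeta)$ differs from the identity by $O(\theta)$ in $C^1$ on $\{|\zeta|\le2L\}$. Its inverse $\zeta=\zeta(z)$ is therefore defined on $D$, takes $D_{\tau/4}$ into $D_{\tau/8}$, and satisfies $\zeta=z-i\sigma p(z)+O(\sigma^2L^7)$. For $z=x+iy\in D_{\tau/4}$ we define
\begin{equation}\label{eq:def}
v(z)=b^2-y^2+2\sigma\Im q(\zeta)+\sigma^2\Re\bigl(p(\zeta)^2\bigr)-\Re H(\zeta),\qquad
\Omega=\{z\in D_{\tau/2}:v(z)>0\}.
\end{equation}
Clearly $\Delta v=-2$ and $v(-\bar z)=v(z)$. By Taylor expansion and \eqref{eq:HE},
\begin{equation}\label{eq:split}
v=b^2-y^2+F_1+F_2+F_3,
\end{equation}
with harmonic functions
\[
F_1=-\Re E(z),\qquad F_2=2\sigma\Im q(z)-\sigma^2\Re\bigl(p(z)^2\bigr),\qquad F_3=O(\theta\omega(x)+\theta^3).
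\]
In particular $v-(u-\tau)$ is harmonic and $O(\theta)$ in $D_{\tau/4}$. By interior estimates and the implicit function theorem, $\p\Omega$ is an analytic Jordan curve, and it is a normal graph over $\p D_\tau$ of $C^3$ norm $O(\theta)$. Thus $v$ is the torsion function of $\Omega$.

The convex set $D_\tau$ contains $\{|z|<1/2\}$. So the inner unit normal $\nu$ of $\p\Omega$ satisfies $z\cdot\nu\le-1/2+O(L\theta)<0$, and $\Omega$ is star-shaped. Moreover,
\[
K=2\pi+O(L\theta),\qquad |\Omega|\le4L+C,\qquad|\p\Omega|\le4L+C .
\]
By \eqref{eq:L} we have $L\le(2/\pi+\e_1)\log M+C$. Together with \eqref{eq:rho}, this gives (iii).

To find the critical points, write $\zeta=\xi+i\eta$. Then $y=\eta+\sigma\Re p(\zeta)$, and \eqref{eq:def} becomes
\[
V(\zeta):=v(\gamma(\zeta))=u(\zeta)-\tau+R(\zeta),\qquad
R=\Re(E-H)+2\sigma(\Im q-\eta\Re p)-\sigma^2(\Im p)^2 .
\]
We have $R_\eta(\xi,0)=0$, and $R_{\eta\eta}=O(\theta)$ in $D_{\tau/2}\supset\zeta(\Omega)$. By \eqref{eq:uy}, $V_\eta/\eta<0$ there. Hence all critical points of $V$ are real. On the real axis,
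\begin{equation}\label{eq:axis}
V_\eta=V_{\xi\eta}=0,\qquad V_{\eta\eta}<0,\qquad V_\xi=-E'(\xi)B(\xi).
\end{equation}
The zeros of $E'B$ on the axis are the points $j/M$ with $|j|<M$. They are simple, and $V_\xi>0$ to the left of all of them. So $v$ has exactly $2M-1$ critical points, namely $M$ nondegenerate maxima alternating with $M-1$ nondegenerate saddles.

\subsection*{Step 3 (One far spot and two inflection points)}

Let $X$ be a large constant; $L_0$ is chosen after $X$. Over $|x|\le L-X$ the domain $\Omega$ is a channel as in \eqref{eq:channel}. We compute its sides and its chord length.

\begin{lemma}\label{lem:expansion}
Put $\beta=a\cos(\pi b/2)/(2b)\in[c,C]$ and $\alpha(s)=b^{-1}\Im q(s+ib)$. For $|s|\le L-X$, with $\omega=\omega(s)$,
\begin{align}
g_\pm(s)&=\pm(b-\beta\omega)+\sigma\alpha(s)+O(\omega^2+\theta^2),\label{eq:g}\\
w(s)&=2b-2\beta\omega-\frac{\sigma^2b^3}9\Bigl(s^2+1-\frac{b^2}5\Bigr)^2+O(\omega^2+\theta\omega+\theta^3).\label{eq:w}
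\end{align}
The first three derivatives of the error terms obey the same bounds. The constants do not depend on $X$.
\end{lemma}

\begin{proof}[Proof of Lemma]
Let $S=(-3,3)\times(-b',b')$, where $b'=\sqrt{1-\tau/2}$. Consider the Banach space of bounded harmonic functions $F$ on $S$. For small $F$, the zero set of $b^2-y^2+F$ near $[-2,2]\times\{\pm b\}$ consists of two graphs $g_\pm$, which determine a chord length $w$ near $s=0$. The map $(F,z)\mapsto F(z)$ is $C^\infty$. By the implicit function theorem, each of $g_\pm^{(j)}(0)$ and $w^{(j)}(0)$, $0\le j\le3$, is a smooth function $\Psi(F)$ near $F=0$.

If $X$ is large and $|s|\le L-X$, then $s+S\subset D_{\tau/4}$. We apply $\Psi$ to the translates by $s$ of the functions in \eqref{eq:split}. Their norms are $O(\omega)$, $O(\theta)$ and $O(\theta\omega+\theta^3)$, so
\[
\Psi(F_1+F_2+F_3)=\Psi(F_2)+D\Psi(0)F_1+O(\omega^2+\theta\omega+\theta^3).
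\]
The first variation of $g_\pm(s)$ is $\pm F(s\pm ib)/(2b)$, and that of $w$ equals that of $g_+-g_-$. By Lemma \ref{lem:model}(a), the term $D\Psi(0)F_1$ thus gives the terms containing $\beta$, up to $O(\omega^3)$.

Next, $F_2=\theta G_1+\theta^2G_2$, where $G_1=2L^{-5}\Im q$ and $G_2=-L^{-10}\Re(p^2)$ are uniformly bounded. Hence $\Psi(F_2)$ agrees with its Taylor polynomial in $\sigma$ of degree one up to $O(\theta^2)$, and with that of degree two up to $O(\theta^3)$. To find the coefficients, write $p(s+ib)=p_1+ip_2$. Solving $b^2-y^2+F_2=0$ to second order gives
\[
g_\pm=\pm b+\sigma\alpha\pm\sigma^2\alpha_2,\qquad 2b\alpha_2=p_2^2-(\alpha-p_1)^2,\qquad b\alpha'=p_2 .
\]
To first order, both graphs have slope $\sigma\alpha'$. So, to second order,
\[
w=(g_+-g_-)\bigl(1-\tfrac12\sigma^2\alpha'^2\bigr)=2b+\sigma^2(2\alpha_2-b\alpha'^2)=2b-\frac{\sigma^2}{b}(\alpha-p_1)^2 .
\]
Finally, $\alpha-p_1=\frac{b^2}3p''(s)-\frac{b^4}{30}p''''(s)=\frac{b^2}3\bigl(s^2+1-\frac{b^2}5\bigr)$.
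\end{proof}

In the range of the lemma we have $\omega\le2e^{-\pi X/2}$. Also $\theta^2=o(\sigma)$ and $\theta^3=o(\sigma^2)$ as $L\to\infty$. Taking first $X$ and then $L_0$ large, we obtain from \eqref{eq:w}
\[
w''(s)\le-c\,(\omega(s)+\sigma^2)<0 .
\]
Since $w$ is even, its only critical point is a nondegenerate maximum at $s=0$.

A point of $\Omega$ with $|x|\ge L-X-3$ is not balanced. Indeed, by \eqref{eq:ends} with $X+5$ in place of $X$, the normals at all of its nearest boundary points have horizontal components of the same strict sign. Every other point of $\Omega$ lies on a chord to which Lemma \ref{lem:channel} applies. Hence $\Omega$ has exactly one far spot.

We turn to the zeros of $\kappa$. By \eqref{eq:ends}, there are none with $|x|\ge L-X$. For $|s|\le L-X$, \eqref{eq:g} gives
\begin{equation}\label{eq:g2}
g_\pm''(s)=\sigma\Bigl(s^2+1-\frac{b^2}3\Bigr)\mp\frac{\pi^2}4\beta\omega+O(\omega^2+\theta^2).
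\end{equation}
Thus $g_-''>0$ throughout, while $g_+''$ is positive at $0$ and negative at $\pm(L-X)$. At any zero of $g_+''$ we have $\omega\asymp\sigma(1+s^2)$, which forces $|s|\ge L/2$. At such a point $\sigma|s|+\theta^2=o(\omega)$, so
\[
g_+'''(s)=2\sigma s-\frac{\pi^2}4\beta\omega'(s)+O(\omega^2+\theta^2)
\]
has the strict sign of $-s$. Consequently $g_+''$ has exactly one zero on each side of the origin, and both zeros are simple. This proves the theorem for $M<\infty$ and $m=1$.

\subsection*{Step 4 (Splitting the far spot)}

We first note that the critical points of $v$ are stable. Suppose that $\Omega_j$ are smooth domains with $\p\Omega_j\to\p\Omega$ in $C^1$ and with $\rho$ bounded below. Since $z\cdot\nu<0$ on $\p\Omega$, we have $(1-o(1))\Omega\subset\Omega_j\subset(1+o(1))\Omega$. By monotonicity and scaling, the torsion functions $v_j$ converge to $v$ locally uniformly, and hence with all derivatives. Their critical points stay a fixed distance from the boundary, by Lemma \ref{lem:gradient} below, whose proof is independent of this section. So for large $j$ the function $v_j$ also has exactly $2M-1$ critical points, all nondegenerate, of which $M$ are maxima.

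Let $\chi$ be smooth, even and nondecreasing in $|s|$, with zero set $[-\frac12,\frac12]$, and with $\chi=1$ for $|s|\ge1$. Let $k$ be smooth and supported in $[-1,1]$, with $sk'(s)\le0$ for $|s|\ge\frac12$ and $k'(\pm\frac12)\ne0$. If $m<\infty$, we require that the critical points of $k$ in $(-\frac12,\frac12)$ be $m$ nondegenerate maxima and $m-1$ nondegenerate minima. If $m=\infty$, we require infinitely many nondegenerate maxima there. For small $h>0$, set
\[
\widetilde w(s)=w(0)+\chi(s/h)\bigl(w(s)-w(0)\bigr)+h^3k(s/h).
\]
Then $s\widetilde w'(s)<0$ for $|s|\ge h/2$. On $(-h/2,h/2)$, the critical points of $\widetilde w$ are those of $k(s/h)$.

Move the upper boundary along the chords so that their lengths become $\widetilde w$. By Lemma \ref{lem:channel}, the new domain has exactly $m$ far spots. Since $w''=O(\sigma^2)$ near $0$, the displacement is $O(\sigma^2)$ in $C^2$ for small $h$, and it tends to $0$ in $C^1$ as $h\to0$. No zero of curvature is created, because $g_+''\ge\sigma/2$ near $0$ by \eqref{eq:g2}. Thus, for small $h$, the number of hot spots and properties (i)--(iii) are retained.

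If $m<\infty$, we finally approximate the boundary in $C^4$ by a real-analytic curve. This preserves the nondegenerate critical points of $v$ and of $\widetilde w$, the two simple zeros of $\kappa$, and all the strict inequalities used above.

\subsection*{Step 5 (Infinitely many hot spots)}

For $M=\infty$ we repeat, on infinitely many scales, the comparison between straight and circular channels from \cite{ELR}. Choose smooth functions $f$ and $W_0$ on $(0,4]$ with the following properties.
\begin{itemize}
\item $f(2x)=2f(x)$ and $W_0(2x)=2W_0(x)$ for $0<x\le1$.
\item $|f'|\le1/10$, the restriction of $f$ to $[1,4]$ is supported in $[1.4,1.6]$, and the graph of $f$ is a circular arc near $x=1.5$.
\item $W_0>0$ on $(0,4)$, $W_0'\ge0$ on $(0,2]$, $W_0=2$ on $[1.2,1.8]$, $W_0'>0$ on $[2,3]$, and $W_0=4-x$ near $4$.
\item The critical points of $W_0$ in $(3,4)$ are as prescribed for $k$ in Step 4.
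\end{itemize}
Let $W_1$ be smooth, with $W_1=x$ on $(0,2]$ and $W_1=0$ on $[3,4]$. For small $\delta>0$, the function $W=W_0+\delta^4W_1$ has $W'>0$ on $(0,3]$. With $\nu(x)$ the upward unit normal to the graph of $f$, put
\[
\Omega=\{x+if(x)+t\nu(x):\ 0<x<4,\ 0<t<\delta W(x)\}.
\]
This set is self-similar near $0$ and is a wedge near $4$. For small $\delta$ it is therefore a Jordan domain with rectifiable boundary. For the same reason, about each of its points it satisfies \eqref{eq:channel} with $I=[-4,4]$, after a rigid motion and division by the local half-width. The chord length is $\delta W$, so Lemma \ref{lem:channel} shows that there are exactly $m$ far spots.

Since $\Omega\subset\{|y|<x/2\}$, the maximum principle gives $v\le(x^2-4y^2)/3$. On the part of $\Omega$ with parameter $x\in[1.2,1.8]$, the functions $v_j(z)=4^jv(2^{-j}z)$, $j\ge0$, are thus uniformly bounded. They satisfy $\Delta v_j=-2$ and vanish on both sides of the channel.

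Near $x=1.3$ and $x=1.7$ the channel is a strip of width $2\delta$, and near $x=1.5$ it is an annular sector of width $2\delta$, except that one side is displaced by $O(\delta^5)$. The explicit torsion function of the strip or annulus has gradient $O(\delta)$. So its difference from $v_j$ is harmonic, bounded, and $O(\delta^6)$ on both sides. At a fixed distance from the ends of each piece, the difference is then $O(\delta^6+e^{-c/\delta})$. This follows by comparison with a barrier of the form $\cosh(\pi x/4\delta)\cos(\pi y/4\delta)$, in logarithmic coordinates for the sector, as in \cite[Sec. 2]{ELR}.

The maximum of the torsion function is $\delta^2$ for the strip. For the annulus with radii $r_0\pm\delta$ it is $\delta^2+\delta^4/(9r_0^2)+O(\delta^6)$, as one finds from the radial solution \cite[Sec. 2]{ELR}. Hence, for one small $\delta$ and all $j$, the function $v_j$ is larger at some point of the chord at $1.5$ than anywhere on the chords at $1.3$ and $1.7$. It has a local maximum between the latter two. This gives a different hot spot of $v$ for each $j$, and completes the proof.
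\end{proof}

\begin{remark}
Replace $B$ in Step 2 by $\tanh^{2M-2}(\pi\zeta/4)$. All the estimates remain valid. By \eqref{eq:axis}, $v$ then has a single critical point, and $v(0)-v(\gamma(\xi))$ vanishes to order exactly $2M$ at $\xi=0$. So the maximum can be degenerate to any even order in a domain with one far spot that satisfies (ii). Earlier examples with a degenerate or nearly degenerate maximum are in \cite{ELR} and \cite{LLW}.
\end{remark}

\section{A geometric upper bound for the number of critical points}\label{sec:upper}

As in \cite{LR}, we view the critical points of $v$ as the fixed points of
\[
T(z)=z+\nabla v(z),
\]
where $\nabla v=v_x+iv_y$. This map is anti-holomorphic because $\Delta v=-2$. Its second iterate is holomorphic, a fact that is commonly used in counting such fixed points \cite{KS}. We will see that if there are very many of them, then $T$ is almost a reflection on a conformal rectangle of length about $\log N$. The length--area method \cite{Ahlfors} then limits the length of that rectangle. The facts about conformal maps that we use (the theorems of Koebe and Kellogg) can be found in \cite{Pom}.

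\begin{proof}[Proof of Theorem \ref{thm:upper}]
Rescale so that $\rho=1$. In this section $c$ and $C$ denote positive absolute constants. Since $P\ge2\pi$, constant factors can be absorbed into powers of $P$. We have $\operatorname{diam}\Omega\le P$, $A\le P^2$ and $0<v\le P^2$. Comparison with interior disks gives $|\nabla v|\ge1$ on $\p\Omega$.

Let $\nu$ be the inner unit normal. For $p\in\p\Omega$ and $0<s<1$, the point $p+s\nu(p)$ has $p$ as its only nearest boundary point. So $(p,s)\mapsto p+s\nu(p)$ is a bijection onto the collar $\{d<1\}$. Its Jacobian is $1-\kappa s$, and $\kappa\le1$. The collar thus has area $P-\pi$, and in particular $P\le2A$.

\subsection*{Step 1 (The gradient near the boundary)}

No lower bound on $\kappa$ is assumed, so the usual boundary estimates are not uniform. We use the following substitute.

\begin{lemma}\label{lem:gradient}
Let $J$ be the boundary arc of length $2$ centered at $p\in\p\Omega$. Suppose that $|\nabla v|\ge\mu$ on $J$, where $1\le\mu\le2$. Then
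\[
|\nabla v(p+s\nu(p))|\ge\mu-CP^2s^{1/4},\qquad0<s<1 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma]
For $q\in J$ let $o_q=q+\nu(q)$. These centers form a curve in $\{d\ge1\}$ of length
\[
\int_J(1-\kappa)\le2\int_J(1-\kappa/2)\le8\pi ,
\]
since the last integral is the area of the part of the collar over $J$, which lies in the disk $B(p,2)$.

Let $f:\D\to\Omega$ be conformal with $f(0)=o_p$, so that $1\le|f'(0)|\le4$. The derivative $f'$ is continuous and nonzero on $\ol\D$. All the disks $\ol{B(o_q,1/2)}$ lie within bounded hyperbolic distance of $o_p$. Hence the Green function $-\log|f^{-1}|$ is at least $c$ on them. Comparison with $-c\log|z-o_q|$ in the annulus $1/2<|z-o_q|<1$ shows that its gradient at $q$ has length at least $c$. That is, $|f'|\le C$ on $f^{-1}(J)$. It follows that $f^{-1}(J)$ contains $\p\D\cap B(\xi_0,8r_0)$, where $\xi_0=f^{-1}(p)$ and $r_0>0$ is a small absolute constant.

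The function $|f'|$ is at most the Poisson integral of its boundary values, and $\int_{\p\D}|f'|=P$. So $|f'|\le CP$ in $\D\cap B(\xi_0,4r_0)$. There $V=v\circ f$ satisfies $|V|+|\Delta V|\le CP^2$, and $V=0$ on $\p\D$. By the boundary $C^{1,\alpha}$ estimate \cite[Cor. 8.36]{GT},
\[
|\nabla V(\zeta)-\nabla V(\xi_0)|\le CP^2|\zeta-\xi_0|^{1/2}\qquad\text{in }\ol\D\cap B(\xi_0,2r_0).
\]
Put $a=|\nabla V(\xi_0)|$. By Koebe's theorem, $V\ge3/8$ on a disk of fixed radius about $0$. Since $V$ is superharmonic, $a\ge c$.

On $\p\D\cap B(\xi_0,2r_0)$ we have $|f'(\xi)|\le|\nabla V(\xi)|/\mu\le a/\mu+CP^2|\xi-\xi_0|^{1/2}$. Using the Poisson integral again, we get the same bound, with a larger $C$, in $\D\cap B(\xi_0,r_0)$. Therefore
\[
|\nabla v(f(\zeta))|=\frac{|\nabla V(\zeta)|}{|f'(\zeta)|}\ge\mu-CP^2|\zeta-\xi_0|^{1/2}
\]
there. For $C$ large this holds trivially in the rest of $\D$.

Finally, Koebe's estimates give $|f'(\zeta)|\ge(1-|\zeta|)/8$ and $d(f(\zeta))\le2(1-|\zeta|)|f'(\zeta)|\le16|f'(\zeta)|^2$. So $|(f^{-1})'|\le4d^{-1/2}$. Integrating along the normal at $p$, we obtain $|f^{-1}(p+s\nu(p))-\xi_0|\le8\sqrt s$, and the lemma follows.
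\end{proof}

Fix $\delta=P^{-C_0}\le P^{-2}$, with the absolute constant $C_0$ so large that the error in Lemma \ref{lem:gradient} is at most $P^{-2}$ for $s\le\delta$. In particular, $d>\delta$ at every critical point.

\subsection*{Step 2 (Many critical points force a long rectangle)}

Call a smooth arc in $\Omega$ a \emph{crossing} if it starts at a point $z$ with $d(z)\le\delta$ and ends within distance $\delta$ of $T(z)$.

\begin{prop}\label{prop:modulus}
Let $\lambda\ge0$ be a bounded Borel function on $\Omega$ such that $\int_\Gamma\lambda\,ds\ge1$ for every crossing $\Gamma$. Then, with $I=\int_\Omega\lambda^2$,
\[
\log N\le\frac\pi2I+C\log(P+I).
\]
\end{prop}

\begin{proof}[Proof of Proposition]
The domain $\Omega'=\{d>\delta/2\}$ is simply-connected. By interior estimates, $|\nabla v|$ and the norm of the differential of $T$ are at most $\Lambda=P^{C}$ on $\Omega'$. Put
\[
U=\{z\in\Omega':T(z)\in\Omega'\},\qquad G(z)=T(T(z))-z,\qquad\delta_1=\delta/(4\Lambda).
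\]
The function $G$ is holomorphic in $U$, is bounded by $2\Lambda$, and vanishes at the critical points of $v$. The disk of radius $\delta_1$ about any critical point lies in $U$.

Every component of $U$ is simply-connected. Indeed, the interior of a Jordan curve in $U$ lies in $\Omega'$. The image of the curve under $T$ does not wind around any point outside $\Omega'$, so by the argument principle $T$ maps the interior into $\Omega'$.

Cover $\Omega$ by $P^C$ squares of diameter less than $\delta_1/2$. We find a critical point $z_0$ such that $B(z_0,\delta_1/2)$ contains $n\ge NP^{-C}$ critical points. We may assume that $n\ge P^{C_1}$, with $C_1$ as large an absolute constant as we wish, since otherwise there is nothing to prove. Let $U_0$ be the component of $U$ containing $z_0$, and let $\varphi:\D\to U_0$ be conformal with $\varphi(0)=z_0$.

\noindent\textbf{Claim.}
After a rotation of $\D$, the map $\psi=\varphi^{-1}\circ T\circ\varphi$ is defined for $|\zeta|\le1-\eta_1$ and satisfies
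\begin{equation}\label{eq:reflection}
|\psi(\zeta)-\bar\zeta|\le\eta_1
\end{equation}
there, where $\eta_1=C(\log n)^2/n$.

Apply the Schwarz lemma to $\varphi^{-1}$ on $B(z_0,\delta_1)$. It shows that $|\varphi'(0)|\ge\delta_1$, and that $G\circ\varphi$ has at least $n$ zeros in $|\zeta|\le1/2$. Dividing by the Blaschke product with these zeros, we get
\[
|G(\varphi(\zeta))|\le2\Lambda\left(\frac{|\zeta|+1/2}{1+|\zeta|/2}\right)^n\le2\Lambda e^{-n(1-|\zeta|)/3}.
\]
Let $\eta=60(\log n)/n$ and $r=1-\eta$. For $|\zeta|\le r$ we then have $|G(\varphi(\zeta))|\le n^{-19}$, whereas $|\varphi'(\zeta)|\ge\delta_1\eta/8\ge n^{-2}$. By the one-quarter theorem,
\begin{equation}\label{eq:involution}
T(T(\varphi(\zeta)))\in\varphi\bigl(B(\zeta,n^{-10})\bigr)\subset\Omega'\qquad(|\zeta|\le r).
\end{equation}
Hence $T(\varphi(\zeta))\in U$. By connectedness and $T(z_0)=z_0$, this point lies in $U_0$. So $\psi:r\D\to\D$ is defined and anti-holomorphic, with $\psi(0)=0$, and the Schwarz lemma gives $|\psi(\zeta)|\le|\zeta|/r$.

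On $r^2\D$ the function $\psi(\psi(\zeta))-\zeta$ is holomorphic and vanishes at $0$. By \eqref{eq:involution} it is bounded by $n^{-10}$, so its modulus is at most $\eta|\zeta|$. It follows that
\[
r|\zeta|\le|\psi(\psi(\zeta))|\le|\psi(\zeta)|/r .
\]
Thus the holomorphic function $k(\zeta)=\ol{\psi(\zeta)}/\zeta$ satisfies $r^2\le|k|\le1/r$ on $r^2\D$. Replacing $\varphi(\zeta)$ by $\varphi(e^{i\alpha}\zeta)$ multiplies $k(0)$ by $e^{2i\alpha}$, so we may assume $k(0)>0$. Since $|\Re\log k|\le3\eta$, we have $|(\log k)'(\zeta)|\le C\eta/(r^2-|\zeta|)$. Integration gives $|\log k|\le C\eta\log(1/\eta)$ for $|\zeta|\le1-3\eta$. This proves the claim.

We now pass to the strip $|\Im w|<1$, with $w=x+iy$, by setting $\Phi(w)=\varphi(\tanh(\pi w/4))$. Define $t$ and $\ell$ by
\begin{equation}\label{eq:ell}
t=\left(\frac{\delta_1}{4P}\right)^2,\qquad e^{\pi\ell/2}=\frac{t^2}{\eta_1}.
\end{equation}
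Then $t\ge P^{-C}$, and $\ell\ge1$ if $C_1$ is large. On the rectangle $|x|\le\ell$, $|y|\le1-t$,
\[
1-\left|\tanh\frac{\pi w}4\right|\ge\frac{\cos(\pi y/2)}{2|\cosh(\pi w/4)|^2}\ge\frac t2e^{-\pi\ell/2}=\frac{\eta_1}{2t}.
\]
Since $|\varphi'(\zeta)|\le P/(1-|\zeta|)$, the claim shows that on this rectangle
\begin{equation}\label{eq:TPhi}
|T(\Phi(w))-\Phi(\bar w)|\le4Pt\le\delta_1/4 .
\end{equation}

For $|x|\le\ell$, let $\Gamma_x$ be the image under $\Phi$ of the vertical segment of the rectangle at $x$. We show that most of these arcs are crossings. By the Cauchy--Schwarz inequality,
\[
\int_{-\ell}^\ell\left(\int_{1-t}^1|\Phi'(x+iy)|\,dy\right)^2dx\le t|U_0|\le tP^2 .
\]
So, outside a set of $x$ of measure at most $1$, the inner integral is at most $P\sqrt t=\delta_1/4$. For such $x$, the endpoint $z=\Phi(x+i(1-t))$ of $\Gamma_x$ is within $\delta_1/4$ of a point $z_*\in\p U_0$. Let $z'$ be the other endpoint. By \eqref{eq:TPhi}, both $|T(z)-z'|$ and $|T(z')-z|$ are at most $\delta_1/4$.

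If $d(z)\le\delta$, then $\Gamma_x$ is a crossing that starts at $z$. Otherwise the segment $[z,z_*]$ lies in $\Omega'$, and so $T(z_*)\in\p\Omega'$. Then
\[
d(z')\le\delta/2+\Lambda\delta_1/4+\delta_1/4\le\delta ,
\]
and $\Gamma_x$ is a crossing that starts at $z'$.

For a set of $x$ of measure at least $2\ell-1$ we therefore have
\[
1\le\left(\int_{\Gamma_x}\lambda\,ds\right)^2\le2\int_{-1}^1\lambda(\Phi)^2|\Phi'|^2\,dy .
\]
Integrating in $x$ and using that $\Phi$ is injective, we obtain $\ell\le I+1/2$. By \eqref{eq:ell}, this means that
\[
\log n-2\log\log n\le\frac\pi2I+C\log P .
\]
In particular $\log n\le C(I+\log P)$, so $\log\log n\le C\log(P+I)$. Since $N\le P^Cn$, the proposition follows.
\end{proof}

\subsection*{Step 3 (The length of a crossing)}

By Lemma \ref{lem:gradient} with $\mu=1$, the endpoints of a crossing are at least $1-2P^{-2}$ apart. If a crossing leaves the collar $\{d<1\}$, it first travels a length of at least $1-\delta$ inside it. In either case its length within the collar is at least $1-2P^{-2}$. So we may take $\lambda=(1-2P^{-2})^{-1}$ on the collar and $\lambda=0$ elsewhere. Then $I\le\min(A,P)+C$, and Proposition \ref{prop:modulus} gives \eqref{eq:upperA}.

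For \eqref{eq:upperB}, we use that the lower bound on the gradient doubles where the boundary is almost straight.

\begin{lemma}\label{lem:flat}
For every $\e>0$ there is $R>2$ with the following property. If $\int|\kappa|\,ds\le R^{-2}$ on the boundary arc of length $2R$ centered at $p$, then $|\nabla v(p)|\ge2-\e$.
\end{lemma}

\begin{proof}[Proof of Lemma]
Take $p=-i$ and $\nu(p)=i$, so that $\D\subset\Omega$. For $|s|\le R$, the center of the interior unit disk at signed arclength $s$ from $p$ is within $2/R$ of the real point $s$. Hence $\Omega$ contains the ellipse centered at $0$ with semi-axes $R$ and $b=1-2/R$, and
\[
v\ge u_R:=\frac{\max(0,\,1-x^2/R^2-y^2/b^2)}{R^{-2}+b^{-2}}\qquad\text{on }\ol\D .
\]
In $\D$, the function $v-(1-|z|^2)/2$ is the Poisson integral of $v|_{\p\D}$. By Fatou's lemma,
\[
|\nabla v(p)|\ge1+\frac1\pi\int_0^{2\pi}\frac{u_R(e^{i\phi})}{|e^{i\phi}+i|^2}\,d\phi .
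\]
As $R\to\infty$ we have $u_R\to1-y^2$ on $\p\D$. So the lower limit of the right side is at least
\[
1+\frac1\pi\int_0^{2\pi}\frac{1-\sin^2\phi}{2+2\sin\phi}\,d\phi=2 .\qedhere
\]
\end{proof}

Fix $\e\in(0,1/3)$, and let $R$ be as in the lemma. By \eqref{eq:upperA} and $K\ge2\pi$, we may assume that $P>2R+2$ and $P^{-2}<\e$. Call $p\in\p\Omega$ \emph{bent} if $\int|\kappa|\,ds>R^{-2}$ on the arc of length $2R+2$ centered at $p$. A maximal family of bent points whose arcs are disjoint has at most $R^2K$ members, and every bent point is within $2R+2$ of one of them. Hence the set $Z$ of points within distance $1$ of a bent point has area at most $C_\e K$.

Put $\lambda=2$ on $\Omega\cap Z$ and $\lambda=1/(2-3\e)$ on $\Omega\setminus Z$. Consider a crossing, and let $p$ be the boundary point nearest to its starting point. If $p$ is bent, then the initial piece of the crossing of length $1/2$ lies in $Z$. If $p$ is not bent, then Lemma \ref{lem:flat} allows us to take $\mu=2-\e$ in Lemma \ref{lem:gradient}, and the crossing has length at least $2-3\e$. In both cases $\int\lambda\,ds\ge1$. So Proposition \ref{prop:modulus} applies with
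\[
I\le\frac{A}{(2-3\e)^2}+C_\e K .
\]
Since $P\le2A$ and $K\ge2\pi$, we have $C\log(P+I)\le\e A+C_\e K$. After renaming $\e$, we obtain \eqref{eq:upperB}.
\end{proof}

\begin{remark}
By Theorem \ref{thm:main}, the constant $\pi/8$ in \eqref{eq:upperB} cannot be lowered, and the exponential growth in \eqref{eq:upperA} is necessary. If no restriction is placed on $K$, the largest value of $\log N$ among domains with $A\le A_0$ lies between $(\pi/8-o(1))A_0$ and $(\pi/2+o(1))A_0$. We have not determined the exact constant in that setting.
\end{remark}

\end{document}
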